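\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\calE{\mathcal E}
\def\calG{\mathcal G}
\def\calH{\mathcal H}
\def\calI{\mathcal I}
\def\wt{\mathrm{wt}}
\def\tmix{t_{\mathrm{mix}}}
\let\eps=\varepsilon
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Hard-core model without a degree bound]{Glauber dynamics for the hard-core model\\on hereditary classes of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jerrum determined the finite sets $\calH$ of connected graphs for which Glauber dynamics for the hard-core model mixes in time $O(n\log n)$, at every fugacity~$\lambda$, on $\calH$-free graphs of bounded degree. We remove the degree bound and the connectivity assumption. If $\calH$ contains both a complete bipartite graph and a forest of paths and subdivided claws, then the mixing time is $n\log n$ times a polynomial in $\lambda+\lambda^{-1}$ and the maximum degree. For every other finite~$\calH$ it is exponential in~$n$ at some fugacity. When the fugacity may vary from vertex to vertex, we classify all hereditary classes: a bound of the above form holds if and only if the class has bounded bipartite pathwidth, and otherwise no bound polynomial in $n$ and the fugacities holds at all. The dependence on the degree cannot be removed, even for claw-free graphs.
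\end{abstract}

\maketitle

\section{Introduction}

Take a graph $G$ on $n$ vertices and a fugacity $\lambda>0$, and give each independent set~$I$ of~$G$ probability proportional to $\lambda^{|I|}$. This is the hard-core model. Glauber dynamics samples from it by refreshing one random vertex at a time. (Definitions are in Section~\ref{sec:prelim}.) On many classes of graphs the dynamics becomes exponentially slow once $\lambda$ is large. Our subject is the classes on which this never happens.

Graphs with no induced claw $K_{1,3}$ form one such class. Matthews~\cite{Matthews} proved that their mixing time is polynomial at every fugacity, and Chen and Gu~\cite{ChenGu} obtained the optimal order $n\log n$ when the maximum degree~$\Delta$ is bounded. Call a graph \emph{$\calH$-free} if none of its induced subgraphs belongs to~$\calH$. Jerrum~\cite[Thm~1]{Jerrum} proved a dichotomy for finite sets $\calH$ of connected graphs and fixed $\Delta\geq3$. If $\calH$ contains a path or a subdivided claw, then the mixing time on $\calH$-free graphs of maximum degree~$\Delta$ is $O(n\log n)$ for each fixed~$\lambda$. If not, it is exponential for some~$\lambda$, already when $\Delta=3$.

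The constant produced by Jerrum's argument is at least exponential in~$\Delta$, and the dichotomy is silent about graphs of unbounded degree. We settle that case too. A \emph{tripod} is a graph in which every component is a path or a subdivided claw, and a \emph{biclique} is a graph $K_{a,b}$ with $a,b\geq0$. The claw is both.

\begin{theorem}\label{thm:finite}
Let $\calH$ be a finite set of nonempty graphs, not necessarily connected. Consider Glauber dynamics at fugacity $\lambda$ on $\calH$-free graphs with $n\geq2$ vertices and maximum degree at most $\Delta$, where $\Delta\geq2$.
\begin{itemize}
\item[(i)] If $\calH$ contains a tripod and a biclique, there is a constant $c$, depending only on~$\calH$, such that for all $\lambda>0$ and all $\Delta$,
$$
\tmix\leq\big(\Delta(\lambda+\lambda^{-1})\big)^c\,n\log n.
$$
\item[(ii)] If $\calH$ contains a tripod but no biclique, then $\tmix=O(n\log n)$ for fixed $\lambda$ and~$\Delta$. With no degree bound, the worst-case mixing time is exponential in~$n$ at every $\lambda>0$.
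\item[(iii)] If $\calH$ contains no tripod, then for some $\lambda$ the worst-case mixing time is exponential in~$n$, even when $\Delta=3$.
\end{itemize}
\end{theorem}

Part~(i) is the new content. It implies the positive half of Jerrum's theorem, since a degree bound excludes a star, and a star is a biclique. It also gives mixing time $n\,\mathrm{polylog}(n)$ when the degree and the fugacity grow polylogarithmically. Part~(iii) is a quick consequence of the negative half of Jerrum's theorem.

Behind part~(i) is a statement that needs no finite list of excluded graphs. Following Dyer, Greenhill and M\"uller~\cite{DGM}, the \emph{bipartite pathwidth} of $G$ is the largest pathwidth of an induced bipartite subgraph of~$G$. We now let each vertex $v$ have its own fugacity $\lambda_v\in[\Lambda^{-1},\Lambda]$, where $\Lambda\geq2$. Our main result, Theorem~\ref{thm:main}, is that bipartite pathwidth at most~$p$ implies
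\begin{equation}\label{eq:headline}
\tmix\leq(\Lambda\Delta)^{O(p^3)}\,n\log n.
\end{equation}
We also prove a converse, and so obtain a dichotomy for all \emph{hereditary} classes, that is, classes closed under taking induced subgraphs.

\begin{theorem}\label{thm:hereditary}
For a hereditary class $\calG$ the following are equivalent.
\begin{itemize}
\item[(a)] $\calG$ has bounded bipartite pathwidth.
\item[(b)] For some constant $c$, we have $\tmix\leq(\Lambda\Delta)^c\,n\log n$.
\item[(c)] For some constant $c$, we have $\tmix\leq(\Lambda n)^c$.
\end{itemize}
Here the bounds are to hold for all $\Lambda,\Delta\geq2$, all $G\in\calG$ with $n\geq2$ vertices and maximum degree at most~$\Delta$, and all fugacities in $[\Lambda^{-1},\Lambda]$. If $\calG$ is also closed under replacing a vertex by a clique, these conditions are equivalent to polynomial mixing time at the single fugacity $\lambda=1$.
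\end{theorem}

The implication (a)$\Rightarrow$(c) is essentially due to Dyer, Greenhill and M\"uller~\cite{DGM}, whose bound is $(\Lambda n)^{O(p)}$. Combined with a structural theorem of Hickingbotham~\cite{Hickingbotham}, it would already give \emph{some} polynomial in~$n$ in Theorem~\ref{thm:finite}(i). The new implications are (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a). To our knowledge, $O(n\log n)$ mixing under bounded bipartite pathwidth was not known even for fixed $\Lambda$ and~$\Delta$. Nor was a bound $\mathrm{poly}(\Delta)\,n\log n$ known for claw-free graphs.

More is known for matchings, which are the independent sets of line graphs. Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJMYZ} reduced the dependence on~$\Delta$ in the bound of Chen, Liu and Vigoda~\cite{CLV} to a polynomial. For line graphs of simple graphs, Miao and Yin~\cite{MiaoYin}, using estimates of Chen, Chen and Zhang~\cite{CCZ}, recently proved an $O_\lambda(n\log^2n)$ bound with no dependence on~$\Delta$. This cannot extend to our setting. By Lemma~\ref{lem:blowup}, some claw-free graphs need $\Omega(n^2)$ steps at $\lambda=1$, and the exponent in~\eqref{eq:headline} must be at least $p-1$. In another direction, Jerrum and Patel~\cite{JerrumPatel} found zero-free regions for the partition function on the bounded-degree classes of~\cite{Jerrum}.

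The proof of~\eqref{eq:headline} uses three known tools: the exchange of a red-blue cluster between two samples~\cite{BergBrouwer,Jerrum}, canonical paths along a path decomposition~\cite{DGM}, and the local-to-global method of~\cite{CFJMYZ}. Two obstacles remain. First, Jerrum stops a cluster by finding its whole frontier vacant. This has probability exponentially small in~$\Delta$, and in our generality the frontier need not even have bounded size. We instead dominate the cluster by ordinary percolation on a graph of bounded pathwidth (Sections~\ref{sec:percolation} and~\ref{sec:sprinkling}). Second, the congestion of the canonical paths really can be exponential in~$\Delta$ at atypical states. We therefore smooth the test function before applying the paths, which replaces the worst congestion by an average (Section~\ref{sec:main}). The lower bounds are in Section~\ref{sec:slow}.

Two questions are left open. One is the true exponent in~\eqref{eq:headline}; when $\Delta$ is close to~$n$, the exponent $O(p)$ of~\cite{DGM} is better than ours. The other is to classify arbitrary hereditary classes when the constants may depend on the fugacity in any way. The answer must differ from Theorem~\ref{thm:hereditary}, since forests have unbounded pathwidth but mix in polynomial time at each fixed~$\lambda$~\cite{EppsteinFrishberg}.

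\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph and $\calI_G$ its family of independent sets. Given fugacities $(\lambda_v)$, put $\wt(U)=\prod_{v\in U}\lambda_v$ for $U\subseteq V$. The \emph{hard-core distribution} $\mu$ on $\calI_G$ has $\mu(I)$ proportional to $\wt(I)$. We write $\Gamma(v)$ for the neighbourhood of~$v$, and $\Gamma[U]$ for $U$ together with all its neighbours. The signs $+$, $-$ and $\oplus$ applied to sets mean union, difference and symmetric difference. Until the end of Section~\ref{sec:main}, the maximum degree is at most $\Delta$, all fugacities lie in $[\Lambda^{-1},\Lambda]$, and
$$
\Delta\geq2,\qquad\Lambda\geq2,\qquad M=\Lambda\Delta.
$$
Constants hidden in $O(p^3)$ are absolute.

\begin{figure}[ht]
\begin{itemize}
\item Starting from the state $I$, remove all vertices of $S$.
\item Call $s\in S$ \emph{eligible} if it has no neighbour in $I\setminus S$.
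\item Add each eligible $s$ independently with probability $\lambda_s/(1+\lambda_s)$.
\end{itemize}
\caption{The update $P_S$, for an independent set $S$ of $G$.}
\label{fig:update}
\end{figure}

Figure~\ref{fig:update} defines a Markov kernel $P_S$ on $\calI_G$. As an operator on functions, $P_S$ is conditional expectation under $\mu$ given $I\setminus S$, so it is reversible with respect to~$\mu$. \emph{Glauber dynamics} is the chain $P=\frac1n\sum_vP_{\{v\}}$. Its \emph{mixing time} $\tmix$ is the least $t$ for which $P^t(I,\cdot)$ is within total variation distance $\frac14$ of $\mu$ for every~$I$.

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags, such that every vertex lies in a nonempty interval of consecutive bags and every edge lies within some bag. The \emph{pathwidth} is the least $p$ for which there is such a decomposition with bags of size at most $p+1$. Note that the bags meeting a connected set of vertices also form an interval.

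For a nonnegative function $F$ on $\calI_G$ let $\Ent F=\Ex[F\log F]-\Ex F\log\Ex F$, with expectations under~$\mu$. Let $\sigma_v$ be the indicator of $v\in I$. For $u\in I$ put $\nabla_uf(I)=f(I)-f(I-u)$, and define
$$
\calE(f)=\sum_{u\in V}\sum_{I\ni u}\mu(I)\big(\nabla_uf(I)\big)^2,
\qquad
\Phi(F)=\sum_{v\in V}\Ent\big(\Ex[F\mid\sigma_v]\big).
$$
The next lemma is a special case of the local-to-global theorem of~\cite{CFJMYZ}. We include its short proof.

\begin{lemma}\label{lem:localglobal}
Suppose that $\Phi(f^2)\leq K\calE(f)$ for all $f\geq0$, on $G$ and on all its induced subgraphs with their inherited fugacities. Then $\Ent(f^2)\leq K\calE(f)$ for all $f\geq0$.
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. For each $v$,
$$
\Ent(f^2)=\Ent\big(\Ex[f^2\mid\sigma_v]\big)+\Ex\big[\Ent(f^2\mid\sigma_v)\big].
$$
Conditioning on $\sigma_v$ leaves a hard-core distribution on $G-v$ or on $G-\Gamma[v]$. By induction, the last term is at most $K$ times the sum of the terms of $\calE(f)$ with $u\neq v$. Summing over $v$ gives $n\Ent(f^2)\leq\Phi(f^2)+(n-1)K\calE(f)\leq nK\calE(f)$.
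\end{proof}

\begin{corollary}\label{cor:mixing}
Under the hypothesis of Lemma~\ref{lem:localglobal},
$$
\tmix\leq\Big\lceil K(1+\Lambda)\,n\log\big(8n\log(\Lambda+\Lambda^2)\big)\Big\rceil.
$$
\end{corollary}

\begin{proof}
On any finite probability space, $\Var f\leq\Ent(f^2)$ for $f\geq0$. (If $\Ex f^2=1$, Jensen's inequality gives $\Ent(f^2)\geq-2\log\Ex f\geq1-(\Ex f)^2$.) Apply this conditionally on $I\setminus\{v\}$. With $F=f^2$ we get
$$
\Ent F-\Ent(P_{\{v\}}F)\geq\Ex\big[\Var(f\mid I\setminus\{v\})\big]=\sum_{I\ni v}\frac{\mu(I)}{1+\lambda_v}\big(\nabla_vf(I)\big)^2 .
$$
By convexity of entropy and Lemma~\ref{lem:localglobal},
$$
\Ent(PF)\leq\Ent F-\frac{\calE(f)}{(1+\Lambda)n}\leq\Big(1-\frac1{K(1+\Lambda)n}\Big)\Ent F.
$$
Let $F$ be the density of a point mass at $I$, so that $P^tF$ is the density after $t$ steps. Then $\Ent F=\log(1/\mu(I))\leq n\log(\Lambda+\Lambda^2)$. By Pinsker's inequality it suffices to bring the entropy down to~$\frac18$.
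\end{proof}

\section{Percolation on graphs of bounded pathwidth}\label{sec:percolation}

For $U\subseteq V$ and $0<\eps<1$, let $U_\eps$ be the random set obtained by deleting each vertex of~$U$ independently with probability~$\eps$. For $A\subseteq V$, let $C_x(A)$ be the vertex set of the component of $G[A]$ containing~$x$; it is empty if $x\notin A$. We write $\|X\|_k=(\Ex|X|^k)^{1/k}$, and fix an integer $p\geq1$.

Bounded pathwidth does not make a graph one-dimensional: a long comb has pathwidth~2, and its balls grow quadratically. Nevertheless a little percolation breaks any such graph into small pieces.

\begin{lemma}\label{lem:moments}
If $G[U]$ has pathwidth at most $p$, then for every $x\in V$ and integer $k\geq1$,
$$
\big\|\,|C_x(U_\eps)|\,\big\|_k\leq\beta^{p+1},\qquad\text{where }\beta=4\Delta k(p+1)\eps^{-(p+1)}.
$$
\end{lemma}

\begin{proof}
We show by induction on $w\leq p+1$ that the norm is at most $\beta^w$ whenever $G[U]$ has a path decomposition with bags of size at most~$w$. If $w=0$ then $U$ is empty. So let $w\geq1$, let $x\in U$, and write $A=U_\eps$.

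Discard empty bags. Select the first bag, and then repeatedly select the first later bag that is disjoint from the one last selected. The selected bags are pairwise disjoint, because each vertex occupies an interval of bags. Their union $Q$ meets every bag, so $G[U\setminus Q]$ has a decomposition with bags of size at most $w-1$.

Call a selected bag \emph{closed} if it is disjoint from~$A$. Selected bags are closed independently, each with probability at least $\rho=\eps^{p+1}$. Fix a bag containing~$x$. Scan the selected bags at or before it from right to left, and those after it from left to right, stopping each scan at the first closed bag. Let $Q^*$ be the union of the bags passed before stopping. The bags meeting $C_x(A)$ form an interval that contains no closed bag, so $C_x(A)\cap Q\subseteq Q^*$. Each scan passes at least $j$ bags with probability at most $e^{-\rho j}$. Comparison with an exponential random variable gives $\|\,|Q^*|\,\|_k\leq2wk/\rho$.

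Every vertex of $C_x(A)\setminus Q$ lies in $C_y(A\setminus Q)$ for some $y$ that equals $x$ or has a neighbour in~$Q^*$. There are at most $1+\Delta|Q^*|$ such~$y$. Now $Q^*$ is determined by $A\cap Q$, which is independent of $A\setminus Q$. Conditioning on $A\cap Q$ and using Minkowski's inequality and the inductive hypothesis,
$$
\big\|\,|C_x(A)|\,\big\|_k\leq\big(1+(\Delta+1)\,2wk/\rho\big)\beta^{w-1}\leq\beta^w.\qedhere
$$
\end{proof}

Our canonical paths will mislay up to $p+1$ vertices of a cluster, so we must count the ways of putting them back. Fix $u\in V$ and $A\subseteq V$. Given a sequence of vertices $(w_0,\ldots,w_j)$ with $w_0=u$, write
$$
C^i=C_u(A\cup\{w_0,\ldots,w_i\}).
$$
Call it a \emph{growth sequence} for $A$ if $w_i\in\Gamma[C^{i-1}]$ for $1\leq i\leq j$. Repetitions are allowed. Define
$$
\Psi_u(A)=\sum_{(w_0,\ldots,w_{p+1})}|C^{p+1}|^2,
$$
where the sum is over growth sequences for $A$ starting at~$u$. The function $\Psi_u$ is increasing in~$A$, and does not depend on whether $u\in A$.

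\begin{lemma}\label{lem:Psi}
If $G[U]$ has pathwidth at most $p$, then $\Ex\Psi_u(U_\eps)\leq(\Delta/\eps)^{O(p^3)}$ for every $u\in V$.
\end{lemma}

\begin{proof}
Let $A=U_\eps$, and let $m=(\Delta/\eps)^{O(p^2)}$ be the bound of Lemma~\ref{lem:moments} for $k=p+3$. It bounds the lower norms too, and $m\geq1$. For $0\leq j\leq p+1$ put
$$
a_j=\Ex\sum_{(w_0,\ldots,w_j)}\big(|C^j|+m\big)^{p+3-j},
$$
summing over growth sequences, so that $\Ex\Psi_u(A)\leq a_{p+1}$.

Let $j\geq1$. Fix a sequence $(w_0,\ldots,w_{j-1})$, and condition on the sets $C^0,\ldots,C^{j-1}$, taking values for which it is a growth sequence. This conditioning involves only $A\cap\Gamma[C^{j-1}]$. So $A'=A\setminus\Gamma[C^{j-1}]$ is still a percolation on $U\setminus\Gamma[C^{j-1}]$. The vertices $w_0,\ldots,w_{j-1}$ all lie in $C^{j-1}$, and no vertex of $\Gamma[C^{j-1}]\setminus C^{j-1}$ lies in~$A$. Hence, for each choice of $w_j\in\Gamma[C^{j-1}]$,
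$$
C^j\subseteq C^{j-1}\cup\{w_j\}\cup\bigcup_{x\in\Gamma(w_j)}C_x(A').
$$
For $k\leq p+3$, the conditional $k$-norm of $|C^j|+m$ is therefore at most
$$
|C^{j-1}|+1+\Delta m+m\leq(\Delta+2)\big(|C^{j-1}|+m\big).
$$
The right-hand side also bounds the number of choices for~$w_j$. Taking $k=p+3-j$ gives $a_j\leq(\Delta+2)^{p+3}a_{j-1}$. The same norm estimate with $C^{-1}=\emptyset$ gives $a_0\leq((\Delta+2)m)^{p+3}$. Thus $a_{p+1}\leq(\Delta+2)^{(p+2)(p+3)}m^{p+3}$.
\end{proof}

\section{From percolation to the hard-core model}\label{sec:sprinkling}

From here to the end of Section~\ref{sec:main}, $G$ has bipartite pathwidth at most~$p$. The union of two independent sets then induces a graph of pathwidth at most~$p$. But this graph is random, and $G$ itself may have huge pathwidth, so Lemma~\ref{lem:Psi} does not apply directly. The remedy is a form of sprinkling. We exhibit an independent set as a percolation on a slightly larger \emph{independent} set.

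Let $S$ be a sample from the hard-core distribution on~$G$ at the small uniform fugacity
$$
\delta=1/M.
$$
It will always be drawn independently of everything else, and $\Ex_S$ denotes expectation over~$S$. We need two simple facts. Removing a fixed set $T$ from $S$ divides its weight by $\delta^{|T|}$, so
\begin{equation}\label{eq:Supper}
\Prob(T\subseteq S)\leq\delta^{|T|}.
\end{equation}
Given $S\setminus\Gamma[v]$, the set $S\cap\Gamma[v]$ is a hard-core sample on a subset of $\Gamma[v]$ containing~$v$, so
\begin{equation}\label{eq:Slower}
\Prob\big(v\in S\bigm|S\setminus\Gamma[v]\big)\geq\delta(1+\delta)^{-(\Delta+1)}\geq\delta/e.
\end{equation}
For $I\in\calI_G$, let $N(I)=V\setminus\Gamma[I]$ be the set of vertices that can be added to~$I$.

\begin{lemma}\label{lem:sprinkle}
Fix $I\in\calI_G$. Draw $S$, and then draw $I'$ from $P_S(I,\cdot)$. The set $I^+=I\cup(S\cap N(I))$ is independent. Conditionally on $S\cap N(I)$, the set $I'$ is stochastically dominated by $(I^+)_\eps$, where $\eps=M^{-3}$.
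\end{lemma}

\begin{proof}
Both $I$ and $S$ are independent, and no edge joins $I$ to $N(I)$, so $I^+$ is independent. A vertex of $S$ with a neighbour in $I$ has that neighbour in $I\setminus S$. Hence the eligible vertices in Figure~\ref{fig:update} are exactly those of $S\cap I^+$, and $I'\subseteq I^+$.

Give each vertex $v$ an independent coin that says `vacant' with probability $1/(1+\lambda_v)$. A vertex of $I^+$ is missing from $I'$ exactly when it lies in $S$ and its coin says `vacant'. Fix $S\cap N(I)$. We claim that each $v\in I^+$ is missing with probability at least $\eps$, whatever the status of the other vertices of~$I^+$. For $v\in S\cap N(I)$ this probability is $1/(1+\lambda_v)\geq\eps$. For $v\in I$, the set $S\cap N(I)$ and the status of the other vertices are determined by $S\setminus\Gamma[v]$ and the other coins. By~\eqref{eq:Slower} the probability is at least $\delta/(e(1+\Lambda))\geq M^{-3}$. This proves the claim, and the domination follows by revealing the vertices of $I^+$ one at a time.
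\end{proof}

The congestion of our canonical paths at the transition between $J$ and $J-u$ will be governed by
$$
h_u(J)=\sum_{B\in\calI_G}\mu(B)\,\Psi_u(J\cup B).
$$
Like $\Psi_u$, this function is increasing and does not depend on whether $u\in J$.

\begin{corollary}\label{cor:load}
There is a number $\kappa=M^{O(p^3)}$ such that, for all $u\in V$ and $I\in\calI_G$,
$$
\Ex_S\big[(P_Sh_u)(I)\bigm|S\cap N(I)\big]\leq\kappa.
$$
\end{corollary}

\begin{proof}
The left side is the conditional expectation of $\Psi_u(I'\cup B)$, where $I'$ is as in Lemma~\ref{lem:sprinkle} and $B$ is an independent sample from~$\mu$. Generate $B$ by drawing $B_0$ from~$\mu$ and applying $P_{\tilde S}$, where $\tilde S$ is an independent copy of~$S$. This is legitimate because $P_{\tilde S}$ preserves~$\mu$. Condition further on $B_0$ and $\tilde S\cap N(B_0)$, and put $B_0^+=B_0\cup(\tilde S\cap N(B_0))$. Then $I'$ and $B$ are independent, and are dominated by $(I^+)_\eps$ and $(B_0^+)_\eps$. So $I'\cup B$ is dominated by $U_{\eps^2}$, where $U=I^+\cup B_0^+$. As $G[U]$ is bipartite, it has pathwidth at most~$p$. Since $\Psi_u$ is increasing and $\Delta/\eps^2\leq M^7$, Lemma~\ref{lem:Psi} completes the proof.
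\end{proof}

\section{Graphs of bounded bipartite pathwidth}\label{sec:main}

We now verify the hypothesis of Lemma~\ref{lem:localglobal}. Let $R$ (`red') and $B$ (`blue') be independent samples from~$\mu$. A \emph{cluster} is the vertex set of a component of $G[R\oplus B]$. Vertices of $R\cap B$ have no neighbours in $R\cup B$, so clusters are also components of $G[R\cup B]$. Exchanging the colours on a cluster $C$ produces another pair $(R\oplus C,B\oplus C)$ of independent sets, with the same probability and the same clusters. This is the coupling of van den Berg and Brouwer~\cite{BergBrouwer}, as used in~\cite{Jerrum}. For a function $g$ on $\calI_G$ define
$$
\mathcal D(g)=\Ex\sum_{\text{clusters }C}|C|\,\big(g(R)-g(R\oplus C)\big)^2.
$$
The first step follows the treatment of matchings in~\cite{CFJMYZ}.

\begin{lemma}\label{lem:swap}
For all $g\geq0$ we have $\Phi(g^2)\leq2M\,\mathcal D(g)$.
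\end{lemma}

\begin{proof}
Fix $v$. Let $\pi=\Prob(v\in R)$, and let $a^2$ and $b^2$ be the conditional means of $g^2$ given $\sigma_v=1$ and $\sigma_v=0$, with $a,b\geq0$. The two-point logarithmic Sobolev inequality~\cite[Appendix]{DSC} states that
$$
\Ent\big(\Ex[g^2\mid\sigma_v]\big)\leq\frac{\log((1-\pi)/\pi)}{1-2\pi}\,\pi(1-\pi)(a-b)^2,
$$
where the fraction is read as 2 if $\pi=\frac12$. The fraction is at most $2+\log(1/\min\{\pi,1-\pi\})$. Any vertex is vacant with probability at least $1/(1+\Lambda)$, whatever the state of the others. If $\Gamma(v)$ is vacant, $v$ is occupied with probability at least $1/(1+\Lambda)$. So $\min\{\pi,1-\pi\}\geq(1+\Lambda)^{-(\Delta+1)}$, and the fraction is at most $2+(\Delta+1)\Lambda\leq2M$.

Condition on the event $v\in R\setminus B$, which has probability $\pi(1-\pi)$, and let $C$ be the cluster containing~$v$. Exchanging colours on $C$ is a measure-preserving bijection from this event to the event $v\in B\setminus R$. So $R$ has law $\mu(\cdot\mid\sigma_v=1)$ and $R\oplus C$ has law $\mu(\cdot\mid\sigma_v=0)$. By the triangle inequality in~$L^2$,
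$$
\pi(1-\pi)(a-b)^2\leq\Ex\Big[\mathbf 1_{v\in R\setminus B}\,\big(g(R)-g(R\oplus C)\big)^2\Big].
$$
On summing over $v$, each cluster $C$ is counted at most $|C|$ times.
\end{proof}

Next we carry out each exchange by single-site moves, using the sweep and the encoding of Dyer, Greenhill and M\"uller~\cite{DGM}. The difference is that we sweep only one cluster, and we locate the mislaid vertices by a growth sequence instead of searching the whole graph. Define
$$
\calE^h(g)=\sum_{u\in V}\sum_{J\ni u}\mu(J)\,h_u(J)\big(\nabla_ug(J)\big)^2.
$$

\begin{lemma}\label{lem:paths}
For all $g$ we have $\mathcal D(g)\leq2\Lambda^{p+1}\calE^h(g)$.
\end{lemma}

\begin{proof}
Let $C$ be a cluster of $(R,B)$. As $G[C]$ is bipartite, we may fix a path decomposition of it with bags of size at most $p+1$. We maintain a partition of $C$ into a finished part~$X$, a working part~$W$ and an untouched part~$Y$, starting with $Y=C$. For each bag in turn, move its untouched vertices to~$W$, and then move the vertices of $W$ that lie in no later bag to~$X$, always one vertex at a time. At every moment $|W|\leq p+1$ and no edge joins $X$ to~$Y$. Consequently
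\begin{align*}
J&=(R\setminus C)\cup(B\cap X)\cup(R\cap Y),\\
\bar J&=(B\setminus C)\cup(R\cap X)\cup(B\cap Y)
\end{align*}
are independent sets. They satisfy $J\cup\bar J=(R\cup B)\setminus W$ and
\begin{equation}\label{eq:weights}
\mu(R)\mu(B)=\mu(J)\mu(\bar J)\,\wt(W)\leq\Lambda^{p+1}\mu(J)\mu(\bar J).
\end{equation}

During the sweep $J$ changes from $R$ to $R\oplus C$, with one change for each $u\in C$. A red $u$ is removed when it enters~$W$, and a blue $u$ is added when it leaves~$W$. Let $J_u,\bar J_u,W_u$ be the sets just before the removal or just after the addition. In both cases $u\in J_u$ and $u\notin W_u$, and the change is between $J_u$ and $J_u-u$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
|C|\big(g(R)-g(R\oplus C)\big)^2\leq\sum_{u\in C}|C|^2\big(\nabla_ug(J_u)\big)^2.
\end{equation}

We list $W_u$ as a growth sequence for $A=J_u\cup\bar J_u$, starting from $w_0=u$. If $C^{i-1}\neq C$ then, as $G[C]$ is connected, some vertex of $C\setminus C^{i-1}$ has a neighbour in $C^{i-1}$. This vertex must be an unlisted member of $W_u$, and we take it as~$w_i$. Once $C^i=C$, all of $W_u$ has been listed, and we pad the sequence with copies of~$u$. The result is a growth sequence $(w_0,\ldots,w_{p+1})$ with $C^{p+1}=C$.

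At most two pairs $(R,B)$ give rise to the same $u$, $J_u$, $\bar J_u$ and growth sequence. Indeed, these data determine~$C$. Outside $C$, the sets $R$ and $B$ agree with $J_u$ and $\bar J_u$. Inside $C$, they are the two sides of the connected bipartite graph $G[C]$, in one order or the other. Summing~\eqref{eq:CS} over $R$, $B$ and $C$, and using~\eqref{eq:weights}, we obtain
$$
\mathcal D(g)\leq2\Lambda^{p+1}\sum_u\sum_{J\ni u}\mu(J)\big(\nabla_ug(J)\big)^2\sum_{\bar J}\mu(\bar J)\,\Psi_u(J\cup\bar J).\qedhere
$$
\end{proof}

If $h_u(J)$ were always polynomial in $M$ we would be done, but it is not. Take a long row of `hubs' in which consecutive hubs have $d$ common neighbours of degree two. This graph has pathwidth~2. If $\lambda=1$ and $J$ is the set of all hubs, a component of $J\cup B$ typically runs through exponentially many (in~$d$) hubs. Corollary~\ref{cor:load} says that a single update $P_S$ repairs such a state. To exploit this, we apply Lemma~\ref{lem:paths} to a smoothed function, and then transfer the smoothing from the function to the weight~$h_u$.

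\begin{lemma}\label{lem:smooth}
Let $f\geq0$ and $g_S=(P_Sf^2)^{1/2}$. Then $\Ex_S\calE^h(g_S)\leq13\kappa\,\calE(f)$.
\end{lemma}

\begin{proof}
Given $S$ and $u\in I\in\calI_G$, let $T$ be the random subset of $S\cap\Gamma(u)\cap N(I-u)$ that includes each vertex $s$ independently with probability $\lambda_s/(1+\lambda_s)$. Put
$$
D_u(I,S)=\Ex_T\big(f(I)-f(I-u+T)\big)^2.
$$
This quantity depends on $S$ only through $S\cap N(I-u)$.

Fix $S$, a vertex $u\notin S$ and a state $J\ni u$. Draw $I$ from $P_S(J,\cdot)$, so that $u\in I$, and then draw~$T$. We claim that $I-u+T$ has law $P_S(J-u,\cdot)$. Vertices of $S\setminus\Gamma(u)$ are eligible for $J$ exactly when they are eligible for $J-u$. A vertex $s\in S\cap\Gamma(u)$ is not eligible for~$J$. It is eligible for $J-u$ exactly when $s\in N(I-u)$, because its neighbours lie outside~$S$, where $I$ and $J$ agree. This proves the claim. The coupling has two consequences:
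$$
\big(\nabla_ug_S(J)\big)^2\leq\sum_IP_S(J,I)\,D_u(I,S),
\qquad
(P_Sh_u)(J)\leq(P_Sh_u)(J-u).
$$
The first is the triangle inequality in~$L^2$. The second holds because $h_u$ is increasing and ignores~$u$. Using the first, then reversibility of $P_S$, and then the second with $I$ in place of~$J$, we get
\begin{align*}
\sum_{J\ni u}\mu(J)h_u(J)\big(\nabla_ug_S(J)\big)^2
&\leq\sum_{I\ni u}\mu(I)\,D_u(I,S)\,(P_Sh_u)(I)\\
&\leq\sum_{I\ni u}\mu(I)\,D_u(I,S)\,(P_Sh_u)(I-u).
\end{align*}
The resulting inequality also holds when $u\in S$, since then $\nabla_ug_S=0$. Now average over~$S$. In the term indexed by~$I$, condition on $S\cap N(I-u)$ and apply Corollary~\ref{cor:load} to $I-u$. This yields
\begin{equation}\label{eq:transfer}
\Ex_S\calE^h(g_S)\leq\kappa\sum_u\sum_{I\ni u}\mu(I)\,\Ex_SD_u(I,S).
\end{equation}

It remains to bound the double sum by $13\,\calE(f)$. By~\eqref{eq:Supper}, the random set $T$ takes a given value $\{s_1,\ldots,s_r\}\subseteq\Gamma(u)$ with probability at most $\delta^r\lambda_{s_1}\cdots\lambda_{s_r}$. List its elements in a fixed order and put $I_j=I-u+\{s_1,\ldots,s_j\}$. Then
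$$
\big(f(I)-f(I_r)\big)^2\leq2\big(\nabla_uf(I)\big)^2+2r\sum_{j=1}^r\big(\nabla_{s_j}f(I_j)\big)^2.
$$
The first terms contribute $2\,\calE(f)$ in total. For the others, note that
$$
\mu(I)\,\lambda_{s_1}\cdots\lambda_{s_r}=\mu(I_j)\,\lambda_u\lambda_{s_{j+1}}\cdots\lambda_{s_r}\leq\Lambda^r\mu(I_j).
$$
Given $r$, $s_j$ and $I_j$, there are at most $\Delta$ choices for $u\in\Gamma(s_j)$, and then at most $\Delta^{r-1}/(r-1)!$ choices for the rest of $T\subseteq\Gamma(u)$. These choices determine $I=I_j-T+u$ and~$j$. So the other terms contribute at most
$$
\sum_{r\geq1}\frac{2r\,(\delta\Lambda\Delta)^r}{(r-1)!}\,\calE(f)=4e\,\calE(f).
$$
As $2+4e<13$, the lemma follows from~\eqref{eq:transfer}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p\geq1$ and $\Lambda,\Delta\geq2$. Let $G$ be a graph with $n\geq2$ vertices, maximum degree at most~$\Delta$ and bipartite pathwidth at most~$p$, with fugacities in $[\Lambda^{-1},\Lambda]$. Then the logarithmic Sobolev inequality
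$$
\Ent(f^2)\leq(\Lambda\Delta)^{O(p^3)}\,\calE(f)
$$
holds for all $f\geq0$, and Glauber dynamics has mixing time at most $(\Lambda\Delta)^{O(p^3)}\,n\log n$.
\end{theorem}

\begin{proof}
If $v\notin S$ then $\sigma_v$ is a function of $I\setminus S$, and so $\Ex[g_S^2\mid\sigma_v]=\Ex[f^2\mid\sigma_v]$. By~\eqref{eq:Supper}, each $v$ lies outside $S$ with probability at least~$\frac12$. All terms of $\Phi$ are nonnegative, so $\Phi(f^2)\leq2\Ex_S\Phi(g_S^2)$. Lemmas~\ref{lem:swap}, \ref{lem:paths} and~\ref{lem:smooth} now give
$$
\Phi(f^2)\leq4M\Ex_S\mathcal D(g_S)\leq8M\Lambda^{p+1}\Ex_S\calE^h(g_S)\leq104\,M\Lambda^{p+1}\kappa\,\calE(f).
$$
The hypotheses on $\Delta$, $\Lambda$ and $p$ pass to induced subgraphs, so the same inequality holds on all of them. Apply Lemma~\ref{lem:localglobal} and Corollary~\ref{cor:mixing} with $K=M^{O(p^3)}$.
\end{proof}

\section{Slow mixing\\when the bipartite pathwidth is large}\label{sec:slow}

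Our lower bounds come from bottlenecks. Suppose $\calI_G$ is partitioned into nonempty families $\calI_<$, $\calI_=$ and $\calI_>$, and that no step of the dynamics joins $\calI_<$ to $\calI_>$. The lighter of these two families has probability at most~$\frac12$, and the stationary flow out of it is at most $\mu(\calI_=)$. The standard bottleneck bound~\cite[\S7.2]{LPW} then gives
\begin{equation}\label{eq:bottleneck}
\tmix\geq\frac{\min\{\wt(\calI_<),\wt(\calI_>)\}}{4\,\wt(\calI_=)},
\end{equation}
where the weight of a family is the sum of the weights of its members.

To \emph{replace a vertex $v$ by a clique} is to substitute for $v$ a set of mutually adjacent vertices, each joined to all former neighbours of~$v$. At fugacity~1, a clique of size $m$ imitates a vertex of fugacity~$m$. The first example, of a kind used by Marin~\cite{Marin}, shows that Theorem~\ref{thm:main} must involve the degree.

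\begin{lemma}\label{lem:blowup}
Let $G$ be obtained from $K_{p,p}$ by replacing every vertex by a clique of size~$m$, so that $n=2pm$ and the maximum degree is $(p+1)m-1$. Then $G$ has bipartite pathwidth at most~$p$, and $\tmix\geq m^p/4$ at fugacity~$1$. If $p=2$ then $G$ is claw-free and $\tmix\geq n^2/64$.
\end{lemma}

\begin{proof}
An induced bipartite subgraph has at most two vertices in each clique, and two vertices from one clique form a whole component. The remaining vertices induce a subgraph of $K_{p,p}$, which has pathwidth~$p$. For the mixing time, apply~\eqref{eq:bottleneck} with $\calI_==\{\emptyset\}$, and with the $(1+m)^p-1$ nonempty independent sets on each side as $\calI_<$ and~$\calI_>$. If $p=2$ there is no independent set of size three, and hence no claw.
\end{proof}

The converse in Theorem~\ref{thm:hereditary} needs a bottleneck in \emph{every} bipartite graph of large pathwidth. The induced subgraphs of such graphs are complicated (see~\cite{Hickingbotham}), but we can manage with a subgraph that need not be induced. We choose the fugacities so that they see only its edges.\footnote{For unweighted independent sets, de Berg, Jansen and Mukherjee~\cite{BJM} studied related barriers to reconfiguration and their connection with pathwidth. The count of signed sums of powers of two below is a familiar device in the isoperimetry of binary trees.}

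\begin{theorem}\label{thm:slow}
Let $\calG$ be a hereditary class of unbounded bipartite pathwidth, and let $k\geq1$ be an integer. There is a graph $G\in\calG$, on $n_0$ vertices say, with the following property. For every integer $\theta\geq2$ there are fugacities $\lambda_v\in\{\theta,\theta^2,\theta^3\}$ for which
$$
\tmix\geq2^{-n_0-2}\,\theta^k.
$$
The same lower bound holds at fugacity~$1$ on the graph obtained from $G$ by replacing each vertex $v$ by a clique of size~$\lambda_v$.
\end{theorem}

\begin{proof}
Choose $d\geq2$ with $(2d+3)^k<2^d-1$. A graph of pathwidth at least $|V(F)|-1$ contains the forest $F$ as a minor~\cite{BRST}, and so contains a subdivision of $F$ if $F$ has maximum degree three. Thus some bipartite member of $\calG$ has a subgraph $T$ that is a subdivision of the complete binary tree with $2^d$ leaves. Let $G\in\calG$ be the subgraph induced by $V(T)$, and let $V_L,V_R$ be its two sides. Put $\lambda_v=\theta^{\deg_T(v)}$.

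For $I\in\calI_G$ let $A(I)=(I\cap V_L)\cup(V_R\setminus I)$. No edge of $T$ has both ends in~$I$. So an edge of $T$ has exactly one end in $A(I)$ if and only if it has no end in~$I$. Call such an edge \emph{cut}, and let $b(I)$ be the number of cut edges. Then
$$
\wt(I)=\theta^{|E(T)|-b(I)}.
$$

Let $\ell(I)$ be the number of leaves of $T$ in $A(I)$. As we walk from the root to a leaf, membership of $A(I)$ changes exactly at the cut edges. The number of leaves below any edge is a power of two. Hence $\ell(I)$ is a sum of $b(I)+1$ terms from $\{0,\pm1,\pm2,\pm4,\ldots,\pm2^d\}$, one for the root and one for each cut edge. The sets $I$ with $b(I)<k$ therefore give at most $(2d+3)^k$ values of $\ell(I)$. Choose an integer $s$ with $0<s<2^d$ that is not among these values.

Partition $\calI_G$ into $\calI_<$, $\calI_=$ and $\calI_>$ by comparing $\ell(I)$ with~$s$. A step of the dynamics changes $\ell(I)$ by at most one. We have $V_R\in\calI_<$ and $V_L\in\calI_>$, and both sets have weight $\theta^{|E(T)|}$. Every member of $\calI_=$ has $b(I)\geq k$, so $\wt(\calI_=)\leq2^{n_0}\theta^{|E(T)|-k}$. Now apply~\eqref{eq:bottleneck}.

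After the vertices are replaced by cliques, each independent set of the new graph projects to some $I\in\calI_G$, and each $I$ has exactly $\wt(I)$ preimages. A step changes the projection in at most one vertex. So the preimages of the three families form a bottleneck with the same weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b), and taking $\Delta=n$ gives (b)$\Rightarrow$(c). Suppose (a) fails. Given $c$, apply Theorem~\ref{thm:slow} with $k>3c$ and $\Lambda=\theta^3$. As $\theta\to\infty$, the mixing time on the fixed graph $G$ eventually exceeds $(\Lambda n_0)^c$. So (c) fails.

Condition (c) with $\Lambda=2$ implies polynomial mixing time at fugacity~1. If (a) fails and $\calG$ is closed under replacing vertices by cliques, then the last part of Theorem~\ref{thm:slow} gives graphs in $\calG$ with $n\leq n_0\theta^3$ vertices whose mixing time at fugacity~1 exceeds $n^c$ for large~$\theta$.
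\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Hickingbotham~\cite[Thm~3]{Hickingbotham}, building on Lozin and Razgon~\cite{LozinRazgon}, proved that a class of graphs has bounded pathwidth if it excludes, as induced subgraphs, a complete graph, a complete bipartite graph, a disjoint union of subdivided claws, and a disjoint union of line graphs of subdivided claws. Bipartite graphs exclude the first and last of these, having no triangles. The biclique in $\calH$ is an induced subgraph of some $K_{s,s}$, and the tripod in $\calH$ is an induced subgraph of a disjoint union of subdivided claws. So $\calH$-free graphs have bipartite pathwidth bounded in terms of~$\calH$. Apply Theorem~\ref{thm:main} with $\Lambda=\lambda+\lambda^{-1}$.

(ii) For fixed $\Delta$, apply part~(i) to $\calH\cup\{K_{1,\Delta+1}\}$. For the lower bound, every induced subgraph of $K_{m,m}$ is a biclique, so $K_{m,m}$ is $\calH$-free. Taking $\calI_==\{\emptyset\}$ in~\eqref{eq:bottleneck} shows that its mixing time is at least $((1+\lambda)^m-1)/4$.

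(iii) From each member of $\calH$ choose a component that is neither a path nor a subdivided claw, and let $\calH'$ be the set of chosen components. Every $\calH'$-free graph is $\calH$-free. Now apply to $\calH'$ the negative half of Jerrum's theorem~\cite[Thm~1]{Jerrum}, as stated in the Introduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BergBrouwer}
J.~van den Berg and R.~Brouwer.
Random sampling for the monomer-dimer model on a lattice.
\emph{J. Math. Phys.} 41 (2000), 1585--1597.

\bibitem{BJM}
M.~de Berg, B.~M.~P. Jansen and D.~Mukherjee.
Independent-set reconfiguration thresholds of hereditary graph classes.
\emph{Discrete Appl. Math.} 250 (2018), 165--182.

\bibitem{BRST}
D.~Bienstock, N.~Robertson, P.~Seymour and R.~Thomas.
Quickly excluding a forest.
\emph{J. Combin. Theory Ser. B} 52 (1991), 274--283.

\bibitem{CCZ}
X.~Chen, Z.~Chen and X.~Zhang.
Degree-free spectral independence for log-concave Holant measures.
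arXiv:2609.18835, 2026.

\bibitem{CFJMYZ}
X.~Chen, W.~Feng, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang.
Faster mixing of the Jerrum--Sinclair chain.
arXiv:2504.02740, 2025.

\bibitem{ChenGu}
Z.~Chen and Y.~Gu.
Fast sampling of $b$-matchings and $b$-edge covers.
In \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2024.

\bibitem{CLV}
Z.~Chen, K.~Liu and E.~Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion.
In \emph{Proc. ACM Symposium on Theory of Computing}, 2021. arXiv:2011.02075.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{DGM}
M.~Dyer, C.~Greenhill and H.~M\"uller.
Counting independent sets in graphs with bounded bipartite pathwidth.
\emph{Random Structures Algorithms} 59 (2021), 204--237.

\bibitem{EppsteinFrishberg}
D.~Eppstein and D.~Frishberg.
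Rapid mixing for the hardcore Glauber dynamics and other Markov chains in bounded-treewidth graphs.
arXiv:2111.03898, 2021.

\bibitem{Hickingbotham}
R.~Hickingbotham.
Induced subgraphs and path decompositions.
\emph{Electron. J. Combin.} 30 (2023). arXiv:2206.15054.

\bibitem{Jerrum}
M.~Jerrum.
Glauber dynamics for the hard-core model on bounded-degree $H$-free graphs.
arXiv:2404.07615, 2024.

\bibitem{JerrumPatel}
M.~Jerrum and V.~Patel.
Zero-free regions for the independence polynomial on restricted graph classes.
arXiv:2510.01466, 2025.

\bibitem{LPW}
D.~A. Levin, Y.~Peres and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

\bibitem{LozinRazgon}
V.~Lozin and I.~Razgon.
Tree-width dichotomy.
\emph{European J. Combin.} 103 (2022), 103517.

\bibitem{Marin}
M.~Marin.
Subexponential and parameterized mixing times of Glauber dynamics on independent sets.
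arXiv:2504.18427, 2025.

\bibitem{Matthews}
J.~Matthews.
\emph{Markov Chains for Sampling Matchings}.
PhD thesis, University of Edinburgh, 2008.

\bibitem{MiaoYin}
T.~Miao and Y.~Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\end{thebibliography}

\end{document}
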